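# Tempering and the coverage of credible balls in high-dimensional generalized linear models

Claude

*Autonomous unpublished manuscript*

## Abstract

Proofs that adaptive credible balls are confidence sets typically enlarge the radius by an unspecified factor and exclude parameters with many weak coefficients. Martin conjectured that raising the likelihood to a power $\alpha<1$ could replace that factor. Lee, Chae and Martin asked whether non-Gaussian models would reveal a concrete benefit of such tempering. We answer both questions for sparse generalized linear models with standard Gaussian covariates.

For the usual fractional posterior, the conjecture fails for every prior satisfying a standard prior mass condition. It becomes true if a dense component of the prior is integrated out of each observation's density before tempering. The uninflated credible ball is then honest over all bounded vectors with up to $n^{1-\kappa}$ nonzero entries, for any $\kappa>0$. No condition on signal strength is needed, and the radius adapts at the optimal rate.

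In linear regression every $\alpha<1$ works. In Poisson regression there is a sharp threshold: the ball is honest for $\alpha<2/3$, while its worst-case coverage tends to zero for $2/3<\alpha\le1$. In logistic regression with $p\ge n^2$, no honest ball adapts to sparsity.

## 1 Introduction

A generalized linear model (GLM) with canonical link relates independent pairs $(x_i,Y_i)$, $i\le n$, to a vector $\theta\in\mathbb R^p$ through the conditional density $f(Y_i\mid x_i^\top\theta)$, where
$$f(y\mid\eta)=h(y)\exp\{y\eta-b(\eta)\}.\tag{1.1}$$
Suppose that $p\ge n$ and that the true vector $\theta_0$ has $s_0$ nonzero entries. Sparse priors then give optimal posterior contraction (Jeong and Ghosal, 2021). Under a beta-min condition they also identify the true model (Lee et al., 2024; Li and Lu, 2026). Much of this theory concerns fractional posteriors, in which the likelihood is raised to a power $\alpha<1$.

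Less is known about whether the posterior measures its own error correctly. Coverage theorems for adaptive credible balls are available for smooth signals (Szabó et al., 2015a), sparse normal means (van der Pas et al., 2017; Castillo and Szabó, 2020) and sparse linear regression (Belitser and Ghosal, 2020). They multiply the radius by a sufficiently large factor, and they impose a polished tail or excessive bias restriction on the truth. Szabó et al. (2015b) remove the restriction over a limited range of smoothness but keep the factor. Matching priors exist quite generally (Müller and Norets, 2016; Duanmu et al., 2023), but those results give no adaptive rates. By contrast, frequentist confidence balls in sparse linear regression attain squared radius $s_0\log p/n+n^{-1/2}$ with no condition on signal strength (Nickl and van de Geer, 2013).

Lee et al. (2024, Section 8) record a conjecture of Martin: since tempering flattens the likelihood, it might supply the inflation factor automatically. They also suggest that its effect may have been hidden because earlier examples were Gaussian. The existing evidence concerns marginal intervals in normal means (Martin and Ning, 2020), smooth functionals (L'Huillier et al., 2023), and GLMs under a beta-min condition (Li and Lu, 2026).

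We show that the answer depends on what is tempered.

1. **Tempering the ordinary likelihood fails.** For any prior with enough mass near the origin, the fractional posterior stays near the origin under some signal of minimax size. No constant inflation factor repairs this (Theorem 4.1).
2. **Tempering an integrated likelihood succeeds.** With an explicit spike-and-slab prior, the uninflated ball is honest and has optimal adaptive size in linear and Poisson regression. There is no beta-min condition or excessive bias restriction (Theorem 5.2).
3. **In Poisson regression this procedure needs tempering.** The critical power is exactly $2/3$, whereas every $\alpha<1$ works in linear regression (Corollaries 6.1 and 6.2).

To our knowledge, these are the first uninflated, honest and adaptive credible balls for a high-dimensional non-Gaussian regression model.

Sections 2 and 3 define the models and posteriors. Section 4 gives the negative result and Section 5 the positive one. Section 6 treats the three standard GLMs, and Section 7 discusses limitations. The proofs are in the Appendix.

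## 2 Setup

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $S_\theta$ for the support of $\theta$, and $\Pi[F]=\int F\,d\Pi$. Put $S_0=S_{\theta_0}$, $s_0=|S_0|$ and $L=\log p$. The standard normal distribution function is $\Phi$, and $z_\gamma=\Phi^{-1}(1-\gamma)$. Positive constants $c,C$ may change from line to line. They never depend on $n$, $p$ or $\theta_0$.

### 2.2 Generalized linear models

The rows $x_i$ of the design $X$ are independent $N(0,\mathrm{Id}_p)$ vectors, as in Section 6 of Lee et al. (2024). Probabilities refer to the joint law of $(X,Y)$. We consider the linear, logistic and Poisson models, for which $b(\eta)$ equals $\eta^2/2$, $\log(1+e^\eta)$ and $e^\eta$, respectively. The log-likelihood is $\mathcal L_n(\theta)$.

For a fixed $B>0$, let
$$\Theta_n=\{\theta\in\mathbb R^p:\|\theta\|\le B,\ |S_\theta|\le s_n\}.$$
The asymptotic results use two assumptions.

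**(A1)** $p\ge n$ and $\log p=n^{o(1)}$.

**(A2)** $1\le s_n\le n^{1-\kappa}$ for some fixed $\kappa\in(0,1/2]$.

### 2.3 Credible balls

Fix $\gamma\in(0,1/2]$. For a posterior with mean $\hat\theta$, let $\hat r$ be the $(1-\gamma)$ posterior quantile of $\|\theta-\hat\theta\|$, and put
$$\hat C(M)=\{\theta:\|\theta-\hat\theta\|\le M\hat r\}.$$
The uninflated ball is $\hat C=\hat C(1)$. It is *honest* if $\liminf_n\inf_{\theta_0\in\Theta_n}\mathbb P_{\theta_0}(\theta_0\in\hat C)\ge1-\gamma$.

## 3 Prior and posterior distributions

### 3.1 The prior

Section 4 allows general priors. For the positive results we take
$$\theta=\beta+\sqrt{t/p}\;\Xi,\qquad \beta_j\overset{\rm iid}\sim(1-p^{-2})\delta_0+p^{-2}N(0,1),\tag{3.1}$$
where $t\sim\mathrm{Unif}[0,1]$, $\Xi\sim N(0,\mathrm{Id}_p)$ and $\beta$ are independent.

This is the prior of George and McCulloch (1993) with an unknown spike variance. Such sparse-plus-dense priors are used in genetics (Zhou et al., 2013). The variable $t$ will account for coefficients that are too small to detect individually. The prior does not depend on $s_0$, $s_n$, $B$ or $\gamma$.

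### 3.2 Two fractional posteriors

The usual fractional posterior for a prior $\Pi$ is
$$\Pi^n_\alpha(d\theta)\propto e^{\alpha\mathcal L_n(\theta)}\,\Pi(d\theta).\tag{3.2}$$

Under (3.1), the dense component adds to $x_i^\top\beta$ a Gaussian random effect of variance $t\|x_i\|^2/p\approx t$. This motivates the definitions
$$f_t(y\mid\eta)=\int f(y\mid\eta+\sqrt t\,z)\,d\Phi(z),\qquad \ell(\beta,t)=\sum_{i=1}^n\log f_t(Y_i\mid x_i^\top\beta).$$
In the linear model $f_t$ is the $N(\eta,1+t)$ density. In the Poisson model it is the Poisson-lognormal mass function. The *integrated fractional posterior* is
$$\widetilde\Pi^n_\alpha(d\beta,dt,d\Xi)\propto e^{\alpha\ell(\beta,t)}\,\Pi(d\beta,dt,d\Xi),\tag{3.3}$$
with $\theta$ given by (3.1). It is a generalized posterior, because $\ell$ treats the random effects as independent. We analyse (3.3) exactly as defined.

## 4 Tempering the ordinary likelihood

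**Theorem 4.1 (No coverage).** *In each of the three models there are absolute constants $c,C$ with the following property. Let $n\ge2$, $\alpha\in(0,1)$ and $n^{-1/2}\le\epsilon\le1$. Let $\Pi$ be any prior with $\Pi(\|\theta\|\le\epsilon)\ge e^{-n\epsilon^2}$. Suppose that $1\le k\le p$ and*
$$0<a^2\le c\min\Big\{\frac{1-\alpha}{\alpha}\,\frac{\log(ep/k)}{n},\ \frac{(1-\alpha)^2}{k\log n}\Big\}.\tag{4.1}$$
*Then some $\theta_0$ with exactly $k$ nonzero entries, each equal to $\pm a$, satisfies*
$$\mathbb E_{\theta_0}\Pi^n_\alpha\big[1\wedge\|\theta\|^2\big]\le\frac{C\epsilon^2}{\alpha(1-\alpha)}.\tag{4.2}$$
*If also $\Pi[\|\theta\|^2]\le e^{n\epsilon^2}$, then some $\theta_0$ of this form satisfies, for all $M\ge1$,*
$$\mathbb P_{\theta_0}\{\theta_0\in\hat C(M)\}\le\frac{CM^2\epsilon^2}{\gamma\,\alpha(1-\alpha)\,ka^2}.\tag{4.3}$$

*Proof.* See Appendix A.

The hypothesis on $\Pi$ is the usual prior mass condition for contraction at the origin (Zhang, 2006; Bhattacharya et al., 2019). For (3.1) it holds with $\epsilon^2\asymp\log n/n$. Under (A1)–(A2), honesty then requires an inflation factor of order at least $(s_n\log p/\log n)^{1/2}$. Smaller values of $\alpha$ do not help: by (4.1), they allow the overlooked coefficients to be larger.

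The empirical prior of Lee et al. (2024) depends on the data and needs a separate statement. It gives a model $S$ mass $w_n(|S|)/\binom p{|S|}$, where $w_n$ is supported on $\{0,\dots,s_{\max}\}$ and $w_n(s)\le A_2p^{-A_4}w_n(s-1)$.

**Proposition 4.2 (Empirical priors).** *Consider any of the three models with this prior on $S$ and arbitrary data-dependent probability distributions for $\theta_S$. Fix $\alpha\in(0,1)$ and $A_2,A_4>0$. Suppose that $p\ge n$, $(s_{\max}\log p)^{3/2}=o(n)$, $\|\theta_0\|\to0$ and*
$$\|\theta_0\|_\infty^2\le\frac{A_4(1-\alpha)}{4\alpha}\,\frac{\log p}{n}.$$
*Then $\Pi^n_\alpha(\theta=0)\to1$ in probability.*

*Proof.* See Appendix A.

Contiguity arguments already show that consistent selection conflicts with small honest confidence sets (Pötscher, 2009). The results above go beyond contiguity. They allow $\|\theta_0\|^2\gg n^{-1/2}$, a signal that a moment test detects in the linear and Poisson models.

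## 5 Coverage without inflation

This section concerns the posterior (3.3) in the linear and Poisson models.

### 5.1 Loss and radius

With $\eta\sim N(0,\|\theta_0\|^2)$, define
$$I=\mathbb E\,b''(\eta),\quad J=\mathbb E\,b''(\eta)^2,\quad H=\mathbb E\,b''''(\eta),\quad \omega=\frac{IH}{2J(I+\|\theta_0\|^2H)},$$
and put $I_*=J(1+\omega)/2$. The number $H$ is the average fourth cumulant of the response, so $\omega=0$ in the linear model.

The loss and the radius are described by an auxiliary sequence model,
$$Z_j=\theta_{0j}+\xi_j,\qquad \xi_j=g_j/\sqrt{nI},\qquad g_j\overset{\rm iid}\sim N(0,1),\quad j\in S_0.\tag{5.1}$$
Put $\lambda=\alpha nI$. Let $\mu_j$ be the prior of $\beta_j$ reweighted by $\exp\{-\lambda(\beta_j-Z_j)^2/2\}$ and normalized. Let $\hat\beta_j$ be its mean. With sums over $S_0$, define
$$R=\sum_j\mathbb E(\hat\beta_j-\theta_{0j})^2,\qquad V=\sum_j\mathbb E\operatorname{Var}_{\mu_j}(\beta_j),\qquad W=\sum_j\mathbb E\,\hat\beta_j(Z_j-\hat\beta_j).$$
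Since $\hat\beta_j$ lies between $0$ and $Z_j$, we have $W\ge0$. Finally, define the margin
$$\Gamma=\frac2{1+\omega}\Big[\{1-\alpha(1+\omega)\}V+\omega W\Big].\tag{5.2}$$

**Theorem 5.1 (Loss and radius).** *Suppose that (A1)–(A2) hold and fix $\alpha\in(0,1]$. Along every sequence $\theta_0\in\Theta_n$,*
$$\|\hat\theta-\theta_0\|^2=R+o_P(V+n^{-1/2}),\tag{5.3}$$
$$\hat r^2=\max\{V,\,R+\Gamma\}+o_P(V)+O_P(n^{-1/2}).\tag{5.4}$$
*If $V=O(n^{-1/2})$, there are random variables $N_n\Rightarrow N(0,1)$ such that*
$$\hat r^2\ge R+\Gamma+\frac{N_n+z_\gamma/\sqrt\alpha+o_P(1)}{\sqrt{nI_*}}.\tag{5.5}$$

*Proof.* See Appendices B–D.

The main difficulty is that the undetected signal can make $R$ much larger than $V$, so errors of size $o(R)$ are too large. We avoid them by expanding around the detectable part of $\theta_0$. With Gaussian covariates, the remaining part acts exactly as a random effect, so the integrated model is correctly specified at that point.

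### 5.2 Honesty and adaptation

**Theorem 5.2 (Honest adaptive credible balls).** *Suppose that (A1)–(A2) hold and that $\alpha\sup_{\|\theta_0\|\le B}(1+\omega)<1$. Then the uninflated ball of (3.3) satisfies*
$$\liminf_{n\to\infty}\ \inf_{\theta_0\in\Theta_n}\mathbb P_{\theta_0}(\theta_0\in\hat C)\ \ge\ \Phi(z_\gamma/\sqrt\alpha)\ \ge\ 1-\gamma.$$
*Moreover, uniformly over $\Theta_n$,*
$$\hat r^2=O_P\Big(\frac{s_0\log p}{n}+\frac1{\sqrt n}\Big),\qquad \widetilde\Pi^n_\alpha(S_\beta\not\subseteq S_0)=O_P(1/p).$$

*Proof.* See Appendix D.

This radius cannot be improved in order. For the linear model, lower bounds of the following kind are due to Nickl and van de Geer (2013).

**Proposition 5.3 (Optimality).** *Suppose that (A1)–(A2) hold and $s_n\ge\sqrt n$. Let $\tilde r$ be the radius of any random ball with coverage at least $3/4$ throughout $\Theta_n$. For large $n$ and every $0\le s\le s_n$,*
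$$\sup_{\theta_0\in\Theta_n,\ s_0\le s}\mathbb P_{\theta_0}\Big\{\tilde r^2\ge c\Big(\frac{s\log p}n+\frac1{\sqrt n}\Big)\Big\}\ge\frac14 .$$

*Proof.* See Appendix E.

## 6 Examples

Assume (A1)–(A2) throughout this section. The proofs are in Appendix E.

### 6.1 Linear regression

**Corollary 6.1.** *In the linear model, the conclusions of Theorem 5.2 hold for every $\alpha\in(0,1)$.*

### 6.2 Poisson regression

**Corollary 6.2 (The critical power).** *In the Poisson model, the conclusions of Theorem 5.2 hold for every $\alpha\in(0,2/3)$. If $s_n/\sqrt n\to\infty$, there is a sequence $\theta_0\in\Theta_n$ along which, for every fixed $\alpha\in(0,1]$,*
$$\frac{\hat r^2}{\|\hat\theta-\theta_0\|^2}\ \xrightarrow{P}\ \frac2{3\alpha}.$$
*Hence the worst-case coverage of $\hat C$ tends to zero for every $\alpha\in(2/3,1]$.*

Along this sequence the untempered ball needs an inflation factor of $\sqrt{3/2}$. Tempering supplies a factor of $\alpha^{-1/2}$. This is the mechanism that Martin conjectured.

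### 6.3 Logistic regression

A binary response cannot show overdispersion. In high dimension this rules out adaptation by any method.

**Proposition 6.3.** *In the logistic model with $p\ge n^2$, let $\tilde r$ be the radius of any random ball with coverage at least $3/4$ throughout $\Theta_n$. For large $n$,*
$$\mathbb P_0(\tilde r^2\ge c\,s_n\log p/n)\ge1/4.$$

## 7 Discussion

The posteriors (3.2) and (3.3) can use the same prior and the same power, yet their coverage is opposite. The reason is the order of tempering and integration. By Jensen's inequality, tempering first penalizes the variance of a random effect, and so suppresses the posterior's estimate of the undetected signal. Integrating first removes this penalty. Tempering then produces the margin (5.2), which can absorb the bias caused by a positive fourth cumulant.

The positive results use isotropic Gaussian covariates, a known dispersion and a bounded $\|\theta_0\|$. The value $2/3$ refers to the posterior (3.3) in the Poisson model without an intercept. The argument needs a strictly positive margin, so it does not decide $\alpha=2/3$ in the Poisson model or $\alpha=1$ in the linear model. Correlated designs, and positive results for logistic regression with $p\ll n^2$, are not treated here.

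# Appendix

## A Proofs for Section 4

In all three models $|b'''|\le b''$ and $1/4\le b''(0)\le1$. Hence $b''(z+d)\le e^{|d|}b''(z)$. Put
$$m(z)=b'(z)-b'(0),\qquad b_0(z)=b(z)-b(0)-b'(0)z.$$
We use Gebelein's inequality: if $(Z,Z')$ is Gaussian with correlation $\varrho$, then square-integrable functions of $Z$ and of $Z'$ have correlation at most $|\varrho|$ in absolute value.

Choose $k$ disjoint blocks of $q=\lfloor p/k\rfloor$ coordinates. Let $\nu$ be the law of a vector $v$ with one nonzero entry per block. The entry has a uniform position and equals $\pm a$ with a uniform sign, independently across blocks.

**Lemma A.1.** *For every $h\in\mathbb R^p$, $\ \int e^{h^\top v}\nu(dv)\le\exp\{2a^2\|h\|^2/\log(eq)\}$.*

*Proof.* It suffices to treat one block. Put $x=a\|h\|$ and $l=\log(eq)$. Comparing power series gives
$$q^{-1}\sum_j\cosh(ah_j)\le1+(\cosh x-1)/q.$$
If $x\ge l/2$, this is at most $e^x\le e^{2x^2/l}$. Otherwise it is at most $1+x^2e^{1-l/2}/2\le1+x^2/l$. ∎

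**Proof of Theorem 4.1.** We apply the fractional moment method of Zhang (2006) under a mixture of alternatives.

Let $d_0=c_1(1-\alpha)$, with $c_1$ a small absolute constant. Let $\bar P_v$ be the law of the data when the natural parameters $x_i^\top v$ are clipped to $[-d_0,d_0]$, and put $\bar P=\int\bar P_v\,\nu(dv)$. By (4.1),
$$\mathrm{TV}(\bar P_v,\mathbb P_v)\le2n\exp\{-d_0^2/(2ka^2)\}\le2/n.\tag{A.1}$$

*Step 1: one observation.* If $Y$ has natural parameter $d$, the $\alpha$th moment of $f(Y\mid z)/f(Y\mid0)$ is $e^{A(z,d)}$, where
$$A(z,d)=b(d+\alpha z)-b(d)-\alpha\{b(z)-b(0)\}.$$
Let $|d|\le d_0$, and let $\bar z$ be $z$ clipped to $[-1,1]$. The derivative $\partial_zA$ has the sign of $d-(1-\alpha)z$, so $A(z,d)\le A(\bar z,d)$. For $|z|\le1$,
$$A(z,d)\le\alpha z\,m(d)+e^{|d|}b_0(\alpha z)-\alpha b_0(z),\qquad b_0(\alpha z)\le\alpha b_0(z)-\frac{\alpha(1-\alpha)z^2}{8e},$$
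where the second inequality is strong convexity. For small $c_1$ it follows that $A(z,d)\le\alpha\bar z\,m(d)-\alpha(1-\alpha)\bar z^2/25$. Using $e^y\le1+y+y^2$ for $y\le1$, we obtain
$$e^{A(z,d)}\le1+\alpha\bar z\,m(d)-\alpha(1-\alpha)\bar z^2/30.\tag{A.2}$$

*Step 2: the mixture.* Take $z=x^\top\theta$, and let $d$ be the clipped value of $x^\top v$. Put $\bar\theta=\theta/(1\vee\|\theta\|)$. Then $\mathbb E\bar z^2\ge c_2\|\bar\theta\|^2$. The quantity $\mathbb E[\bar z\,m(d)]$ is odd in $v$, and Gebelein's inequality bounds its absolute value by $C|\bar\theta^\top v|$.

Write $\Lambda(\theta)=e^{\mathcal L_n(\theta)-\mathcal L_n(0)}$ and $\bar\alpha=c_2\alpha(1-\alpha)/60$. By (A.2), the symmetry of $\nu$, Lemma A.1 and (4.1),
$$\mathbb E_{\bar P}\Lambda(\theta)^\alpha\le e^{-2\bar\alpha n\|\bar\theta\|^2}\int\cosh(C\alpha n\bar\theta^\top v)\,\nu(dv)\le e^{-\bar\alpha n\|\bar\theta\|^2}.\tag{A.3}$$
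Symmetry also gives $\mathbb E_{\bar P}\log\Lambda(\theta)=-n\mathbb E\,b_0(x^\top\theta)$, which is at least $-Cn\|\theta\|^2$ for $\|\theta\|\le1$. Restrict the prior to $\{\|\theta\|\le\epsilon\}$ and apply Jensen's inequality. This yields
$$\mathbb E_{\bar P}\log\Pi[\Lambda^\alpha]\ge-Cn\epsilon^2.\tag{A.4}$$

*Step 3: conclusion.* Let $w(\theta)=1$ for (4.2), and $w(\theta)=1+\|\theta\|^2$ for (4.3). Put
$$\mathcal V=\log\Pi^n_\alpha\big[w\,e^{\bar\alpha n\|\bar\theta\|^2}\big]\ge0.$$
By (A.3), (A.4) and Jensen's inequality, $\mathbb E_{\bar P}\mathcal V\le Cn\epsilon^2$. Also $\Pi^n_\alpha[\|\bar\theta\|^2]\le\mathcal V/(\bar\alpha n)$. With (A.1), this proves (4.2) on average over $\nu$, and hence for some $\theta_0$.

For the second choice of $w$, we have $\Pi^n_\alpha[\|\theta\|^2]\le\mathcal V/(\bar\alpha n)+e^{\mathcal V-\bar\alpha n}$. Considering separately whether $\mathcal V\ge\bar\alpha n/2$ gives
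$$1\wedge\Pi^n_\alpha[\|\theta\|^2]\le2(\mathcal V+1)/(\bar\alpha n).$$
So the left side has expectation at most $C\epsilon^2/\bar\alpha$ under some $\theta_0$ in the support of $\nu$. Both $\|\hat\theta\|^2$ and $\gamma\hat r^2$ are at most $\Pi^n_\alpha[\|\theta\|^2]$. Therefore $\theta_0\in\hat C(M)$ forces $\Pi^n_\alpha[\|\theta\|^2]\ge\gamma ka^2/(4M^2)$. Markov's inequality proves (4.3). ∎

**Proof of Proposition 4.2.** Put $U=\{nb''(0)\}^{-1/2}\sum_i\{Y_i-b'(0)\}x_i$. Given $(Y,X\theta_0)$, its component orthogonal to $\theta_0$ is isotropic Gaussian with variance $1+o_P(1)$. Its remaining component has bounded variance. Computing the mean by Gaussian integration by parts, we may write
$$U=(1+o(1))\sqrt{nb''(0)}\,\theta_0+(1+o_P(1))\,g+e,$$
with $g\sim N(0,\mathrm{Id}_p)$ and $\|e\|=O_P(1)$. In particular, $\max_{|S|\le s_{\max}}\|U_S\|^2=o_P(n)$.

With probability tending to one, all $s_{\max}$-sparse $\theta$ satisfy
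$$\|X\theta\|^2\ge(1-o(1))\,n\|\theta\|^2,\qquad \sum_i|x_i^\top\theta|^3\le Cn\|\theta\|^3.$$
The first bound is the restricted isometry property. The second holds when $(s_{\max}\log p)^{3/2}\le n$ (Lee et al., 2024, Appendix H).

We have $b_0(z)\ge b''(0)(z^2/2-|z|^3/6)$. By concavity, the likelihood in each model is therefore maximized within $o(1)$ of the origin, and uniformly in $S$,
$$\sup_{S_\theta\subseteq S}\{\mathcal L_n(\theta)-\mathcal L_n(0)\}\le(1+o(1))\|U_S\|^2/2.$$
Now use $\alpha(x+y)^2\le\frac{1+\alpha}2x^2+\frac{2\alpha}{1-\alpha}y^2$. With probability tending to one, the posterior odds against the empty model are at most
$$\sum_{S\ne\emptyset}\binom p{|S|}^{-1}\prod_{j\in S}A_2\,p^{-A_4/2}e^{(3+\alpha)g_j^2/8}.$$
The expectation of this sum is at most $\sum_{s\ge1}(2A_2p^{-A_4/2}/\sqrt{1-\alpha})^s$, which tends to zero. ∎

## B Localization

In Appendices B–D, fix $\alpha\in(0,1]$ and a sequence $\theta_0\in\Theta_n$. Write $\widetilde\Pi=\widetilde\Pi^n_\alpha$, $T=S_0$, $s=s_0\vee1$ and $\delta=n^{-\kappa/4}$. Thus $s/n\le\delta^4$.

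We write $a_n\prec b_n$, or $a_n=O_\prec(b_n)$, if for every $\varepsilon>0$ the inequality $|a_n|\le n^\varepsilon b_n$ holds with probability tending to one. By (A1), $L\prec1$. A maximum of $n$ variables with bounded moments of every order is also $O_\prec(1)$.

Put $u(y,\eta,t)=\log f_t(y\mid\eta)$. Subscripts on $u$ denote partial derivatives.

**Lemma B.1.** *For $0\le t\le1$, each derivative of $u$ in $(\eta,t)$ of fixed positive order is bounded in absolute value by $C(1+|y|+e^{|\eta|})^C$.*

*Proof.* The linear case is explicit. In the Poisson case, use the heat equation $\partial_tf_t=\frac12\partial_\eta^2f_t$. It shows that each derivative is a polynomial in $y$ and the conditional moments $\mathbb E(e^{mz}\mid y)$, where $z\sim N(\eta,t)$ and $y\mid z\sim f(\cdot\mid z)$.

For $z\ge z_0=\eta\vee\log(y+m+1)$, the conditional log-density of $z$ has slope at most $-(m+1)$. Hence $\mathbb E(e^{mz}\mid y)\le(m+1)e^{mz_0}$. ∎

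Define the convex set
$$\mathcal U=\Big\{(\beta,t):\ \beta_{T^c}=0,\ t\ge0,\ \|\beta-\theta_0\|+t\le\delta^{3/2},\ \max_i|x_i^\top(\beta-\theta_0)|\le\delta\Big\}.$$
Let $\mathcal U'$ be the same set with both upper bounds halved.

**Lemma B.2.** *We have $\widetilde\Pi[(1+\|\beta\|)1_{\mathcal U^c}]=O_P(1/p)$. With probability tending to one, $\widetilde\Pi(\mathcal U\setminus\mathcal U')\le e^{-n^c}$.*

*Proof.* Put $\Lambda=e^{\ell(\beta,t)-\ell(\theta_0,0)}$. The set where $\beta_{T^c}=0$, $\|\beta-\theta_0\|_\infty\le n^{-3}$ and $t\le n^{-3}$ has prior mass at least $e^{-CsL}$. By Lemma B.1, $|\log\Lambda|\le1$ on this set with probability tending to one. On that event,
$$m_0:=\Pi[\Lambda^\alpha1\{\beta_{T^c}=0\}]\ge e^{-CsL}.\tag{B.1}$$

*Step 1: tests within $T$.* Consider $\beta\in\mathbb R^T$ and any $t\ge0$, and put $\varrho^2=\|\beta\|^2+t$. Under $(\beta,t)$, the event $1\le Y_i\le2$ has probability at most $C/\varrho$. Under $\theta_0$ its probability is at least $c$. Its empirical frequency therefore tests against $\varrho\ge\varrho_0$ with errors at most $e^{-cn}$, for a large constant $\varrho_0$.

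For $\varrho\le\varrho_0$, the response has bounded moments. They satisfy
$$\text{linear: }\ \mathbb EY^2=1+\varrho^2,\ \ \mathbb E[Yx]=\beta;\qquad \text{Poisson: }\ \mathbb EY=e^{\varrho^2/2},\ \ \mathbb E[Yx]=e^{\varrho^2/2}\beta.$$
Under two laws, the means of a statistic with bounded second moments differ by at most $C$ times their Hellinger distance. So the Hellinger distance from the truth is at least $c(\|\beta-\theta_0\|+t)$. The law is also Hellinger-Lipschitz in $(\beta,\sqrt t)$, so this family has a $1/n$-net of size $e^{Cs\log n}$.

If two laws are at Hellinger distance $d$, there is a test of the first against the ball of radius $d/2$ around the second, with both errors at most $e^{-cnd^2}$ (Ghosal and van der Vaart, 2017, Appendix D). Combining the tests gives an event $\mathcal T\in\sigma(X_T,Y)$, of probability tending to one, such that
$$\mathbb E[\Lambda^\alpha1_{\mathcal T}]\le(\mathbb E[\Lambda1_{\mathcal T}])^\alpha\le e^{-cn\delta^3}\quad\text{whenever }\|\beta-\theta_0\|+t>\delta^{3/2}/2.\tag{B.2}$$
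Since $sL=o(n\delta^3)$, (B.1) and Markov's inequality show that this region has posterior mass at most $e^{-n^c}$ with probability tending to one. The same holds with the weight $1+\|\beta\|$.

*Step 2: coordinates outside $T$.* The matrix $X_{T^c}$ is independent of $(X_T,Y)$. Jensen's inequality and Gaussian convolution give
$$\mathbb E[\Lambda(\beta,t)^\alpha\mid X_T,Y]\le\Lambda(\beta_T,\ t+\|\beta_{T^c}\|^2)^\alpha .$$
Also $\Pi[(1+\|\beta_{T^c}\|)1\{\beta_{T^c}\ne0\}]\le2/p$. Integrate over $\beta_{T^c}\ne0$ with the weight $1+\|\beta\|$, and change variables to $t'=t+\|\beta_{T^c}\|^2$. Because $t$ is uniform, the part with $t'\le1$ is $O_P(m_0/p)$ by Step 1. The part with $t'>1$ is $o_P(m_0/p)$ by (B.2). Conditional Markov's inequality now gives $\widetilde\Pi[(1+\|\beta\|)1\{\beta_{T^c}\ne0\}]=O_P(1/p)$.

*Step 3: fitted values.* Condition the posterior on $\beta_{T^c}=0$ and $\|\beta-\theta_0\|+t\le\delta^{3/2}$. Let $\Pi^{-i}$ be the same distribution computed without observation $i$. It is independent of $x_i$, so
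$$\mathbb E\,\Pi^{-i}\{|x_i^\top(\beta-\theta_0)|>\delta/2\}\le2e^{-1/(8\delta)}.$$
With probability tending to one, all $n$ of these masses are at most $e^{-1/(9\delta)}$. The omitted likelihood factor is at most one. Where $|x_i^\top(\beta-\theta_0)|\le1$, it is at least $e^{-O_\prec(1)}$, uniformly in $i$. Restoring it therefore leaves each mass at most $e^{-1/(10\delta)}$. A union bound completes the proof. ∎

## C Comparison with the sequence model

From now on, coefficient vectors lie in $\mathbb R^T$. Let $\Pi_{\mathcal U}$ be the posterior of $(\beta,t)$ conditioned on $\mathcal U$.

### C.1 The sequence model

In (5.1),
$$\mu_j=(1-\pi_j)\delta_0+\pi_jN\Big(\frac{\lambda Z_j}{\lambda+1},\frac1{\lambda+1}\Big),\qquad \frac{\pi_j}{1-\pi_j}=\frac{\exp\{\lambda^2Z_j^2/(2\lambda+2)\}}{(p^2-1)\sqrt{\lambda+1}}.\tag{C.1}$$
Thus $1-\pi_j\le p^3e^{-cnZ_j^2}$ and $(1-\pi_j)Z_j^2\le CL/n$. It follows that
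$$R+V+W\le Cs_0L/n.\tag{C.2}$$

Let $z_n\asymp\sqrt{L/n}$ be the value of $|Z_j|$ at which $\pi_j=1/2$, and let $A=\{j:|\theta_{0j}|\ge z_n\}$. Write $\theta_0=\vartheta+\zeta$, with $\vartheta$ supported on $A$ and $\zeta$ on its complement. Define
$$t_0=\|\zeta\|^2,\quad \Delta=\beta-\vartheta,\quad \tau=t-t_0,\quad Q_j=n\Delta_j^2+1\{\Delta_j\ne0\},\quad Q=\sum_jQ_j.$$
Note that $t_0\le CL\delta^4$ and $\sqrt n|\Delta_j|\le Q_j\le Q_j^2$.

Put $\mu=\bigotimes_j\mu_j$, $\hat\Delta=\hat\beta-\vartheta$, $k=\sum_j\mathbb E\pi_j$ and $K=k+n^{1/3}$. Each $j\in A$ has $\mathbb E\pi_j\ge1/4$, so $|A|\le4k$. Since $V\ge k/(\lambda+1)$,
$$\delta^{-2}\le K\le2n\delta^4,\qquad K/n\le C(V+n^{-1/2}).\tag{C.3}$$

**Lemma C.1.** *We have*
$$\mathbb E\sum_j(1+g_j^2)\,\mu_j\big[Q_j^2e^{Q_j/L}\big]\le CL^3K,\qquad \mathbb E\,\mu\big[n(\vartheta^\top\Delta)^2\big]\le C\delta K.$$

*Proof.* Under the Gaussian part of $\mu_j$, the variable $\sqrt n\Delta_j$ has bounded variance and mean $O(\sqrt L+|g_j|)$. The atom contributes only for $j\in A$. For such $j$, either $n\theta_{0j}^2\le C(L+g_j^2)$ or $1-\pi_j\le e^{-cn\theta_{0j}^2}$. Hence
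$$\mu_j\big[Q_j^2e^{Q_j/L}\big]\le CL^2e^{Cg_j^2/L}(\pi_j+1\{j\in A\}).$$
Splitting the expectation at $g_j^2=8L$ proves the first bound.

Under $\mathbb E\mu$, the terms $\vartheta_j\Delta_j$ are independent, with total variance at most $CL/n$. Their means are $\vartheta_j\mathbb E(\hat\beta_j-Z_j)$. Each is $O(L/n)$, because
$$|\vartheta_j|\le|Z_j|+|\xi_j|,\qquad |\hat\beta_j-Z_j|\le(1-\pi_j+1/\lambda)|Z_j|.$$
So the second expectation is at most $C(L+k^2L^2/n)\le C\delta K$. ∎

### C.2 Expansions of the integrated likelihood

Define
$$\Omega=H(\vartheta^\top\Delta+\tau/2)^2+J\tau^2/2,\qquad \mathrm{Rem}=\delta(Q+n\tau^2+K),$$
$$F(\beta)=nJ\Big\{-(\zeta+\xi)^\top\Delta+\frac{1-\omega}2\|\Delta\|^2+\omega\sum_{j:\beta_j=0}\vartheta_jZ_j\Big\}.$$

**Lemma C.2.** *The model (5.1) can be coupled with the data so that the following holds. There are nonrandom $c_n=O(1)$ and $\tilde I=I_*+O(\delta)$ such that, with*
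$$D=\partial_t-c_n\sum_{j:\beta_j\ne0}\vartheta_j\partial_{\beta_j},$$
*we have, uniformly on $\mathcal U$,*
$$\ell(\beta,t)=\mathrm{const}-\frac{nI}2\|\beta-Z\|^2-\frac n2\Omega+O_\prec(\mathrm{Rem}),\tag{C.4}$$
$$D\ell(\beta,t)=\Psi_0-n\tilde I\tau+F(\beta)+e^\top\Delta+O_\prec(\mathrm{Rem}+n\Omega).\tag{C.5}$$
*Here $\Psi_0/\sqrt{nI_*}\Rightarrow N(0,1)$, $\|e\|_\infty\prec\sqrt n$ and $e^\top\hat\Delta\prec\sqrt K$. A draw from $\mu$ satisfies $\max_i|x_i^\top\Delta|\prec\|\Delta\|$.*

*Proof. Step 1: Gaussian representation.* Let $P$ project onto the span of $\vartheta$ and $\zeta$, and let $\mathcal F=\sigma(Y_i,Px_i:i\le n)$. After enlarging the probability space, $X_T(\mathrm{Id}-P)=G(\mathrm{Id}-P)$ for a standard Gaussian matrix $G$ independent of $\mathcal F$.

For weights $a_i=a(Y_i,Px_i)$ with bounded moments of every order,
$$\big\|X_T^\top a-n\mathbb E[ax]-G^\top a\big\|\prec\sqrt n,\qquad \Big\|\sum_ia_ix_ix_i^\top-n\mathbb E[axx^\top]\Big\|\prec\sqrt{ns}.\tag{C.6}$$
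The components in the range of $P$, which has dimension at most two, follow from Chebyshev's inequality. The mixed block is Gaussian given $\mathcal F$. For the remaining block, condition on $\mathcal F$ and apply Bernstein's inequality on a $1/4$-net of the sphere.

Put $\eta_i=x_i^\top\vartheta$ and $v_i=u_\eta(Y_i,\eta_i,t_0)$. We realize (5.1) with $g=G^\top v/\|v\|$, using a fixed unit vector if $v=0$.

Given $(\mathcal F,g)$ and a draw from $\mu$, the $i$th entry of $G(\mathrm{Id}-P)\Delta$ is Gaussian with variance at most $\|\Delta\|^2$. Its mean is at most $|v_i|\|g\|\|\Delta\|/\|v\|\prec\|\Delta\|$ in absolute value. Since $\max_i\|Px_i\|\prec1$, the last assertion of the lemma follows.

*Step 2: values at the truth.* Put $\psi=Y-b'(x^\top\theta_0)$. At $(x^\top\theta_0,0)$, the heat equation gives
$$u_\eta=\psi,\quad u_t=\tfrac12(\psi^2-b''),\quad u_{t\eta}=-\psi b''-\tfrac12b''',\quad u_{t\eta\eta}=(b'')^2-\psi b'''-\tfrac12b''''.$$
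Also $-\mathbb Eu_{tt}=\mathbb Eu_t^2=J/2+H/4$. By Lemma B.1, moving the evaluation point to $(x^\top\vartheta,t_0)$ changes the expectations used below by $O(\delta)$.

Throughout $\mathcal U$, every derivative of $u$ is within $O_\prec(\delta)$ of its value at the truth, uniformly in $i$. We also have $\|X_T\|\prec\sqrt n$. By (C.6), the Hessian of $\ell$ on $\mathcal U$ is therefore within $O_\prec(\delta n)$ of its mean at $(\theta_0,0)$. By Gaussian integration by parts, that mean is the quadratic form
$$-n\{I\|\Delta\|^2+H(\theta_0^\top\Delta+\tau/2)^2+J\tau^2/2\}.\tag{C.7}$$
Replacing $\theta_0$ by $\vartheta$ here costs $O(\mathrm{Rem})$.

*Step 3: proof of (C.4).* Expand at $(\vartheta,t_0)$, which lies in $\mathcal U$ with probability tending to one. Since $\vartheta\perp\zeta$, the density of $Y_i$ given $\eta_i$ is exactly $f_{t_0}(\cdot\mid\eta_i)$. So $u_\eta$ and $u_t$ have conditional mean zero at this point.

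For $a=a(Y,\eta)$ with $\eta=x^\top\vartheta$, Gaussian integration by parts gives
$$\mathbb E[ax]=\mathbb E[\partial_\eta a+a\psi]\,\vartheta+\mathbb E[a\psi]\,\zeta.\tag{C.8}$$
For $a=u_\eta$ the first term vanishes, because $\mathbb E[\eta u_\eta]=0$. By (C.6), the gradient of $\ell$ in $\beta$ is $nI\zeta+nI\xi$, up to relative errors $O_\prec(\delta)$ in the two coefficients and a vector of norm $O_\prec(\sqrt n)$. The derivative in $t$ is $O_\prec(\sqrt n)$.

These errors contribute $O_\prec(\mathrm{Rem})$, because
$$n|\zeta^\top\Delta|+n|\xi^\top\Delta|\prec Q,\qquad \sqrt n(\|\Delta\|+|\tau|)\le\delta(Q+n\tau^2)+2/\delta.$$
Taylor's theorem and (C.7) now give (C.4).

*Step 4: the efficient score.* Put
$$\Psi(\beta,t)=\sum_i(u_t-c_n\eta_iu_\eta)(Y_i,x_i^\top\beta,t),\qquad \Psi_0=\Psi(\vartheta,t_0).$$
Its gradient in $\beta$ at $(\vartheta,t_0)$ is $X_T^\top a$, where $a=u_{t\eta}-c_n\eta u_{\eta\eta}$.

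Write $r=\|\theta_0\|$. For this $a$, the coefficient of $\vartheta$ in (C.8) is affine in $c_n$ and equals
$$-H/2+O(\delta)+c_n\{I+r^2H+O(\delta)\}.$$
Choose $c_n$ to make it exactly zero. Then $c_n=c_0+O(\delta)$, where $c_0=H/\{2(I+r^2H)\}$. Note that $c_0I=\omega J$. Up to $O(\delta)$, Step 2 gives
$$\mathbb E[a\psi]=\mathbb E[au_\eta]=-J,$$
$$\mathbb E[u_{t\eta\eta}-c_n\eta u_{\eta\eta\eta}]=J-H/2+c_0r^2H=J(1-\omega),$$
$$\tilde I:=-\mathbb E[u_{tt}-c_n\eta u_{t\eta}]=J/2+H/4-c_0r^2H/2=I_*,$$
$$\mathbb E(u_t-c_n\eta u_\eta)^2=J/2+H/4-c_0r^2H+c_0^2r^2(I+r^2H)=I_*.$$
The summands of $\Psi_0$ have mean exactly zero, so Lyapunov's theorem gives its normal limit.

Let $a^\perp$ be the component of $(a_i)$ orthogonal to $v$, and put $e=G^\top a^\perp$. Given $(\mathcal F,g)$, this vector is $N(0,\|a^\perp\|^2\mathrm{Id})$. Together with Lemma C.1, this gives both bounds on $e$. By (C.6), $X_T^\top a=-nJ(\zeta+\xi)+e$, with errors of the kinds treated in Step 3.

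The Hessian of $\Psi$ on $\mathcal U$ is handled as in Step 2. Its mean quadratic form is
$$n\big\{J(1-\omega)\|\Delta\|^2+O\big((\theta_0^\top\Delta)^2+\tau^2\big)\big\}.$$
In the linear model, the terms containing $\theta_0$ are absent. In the Poisson model, $H\ge1$. In both cases the last term is therefore $O(n\Omega+\mathrm{Rem})$. Taylor's theorem gives
$$\Psi=\Psi_0-n\tilde I\tau-nJ(\zeta+\xi)^\top\Delta+e^\top\Delta+\tfrac12nJ(1-\omega)\|\Delta\|^2+O_\prec(\mathrm{Rem}+n\Omega).$$

*Step 5: zero coordinates.* By definition, $D\ell=\Psi+c_n\sum_{j:\beta_j=0}\vartheta_j\partial_{\beta_j}\ell$. In this sum $\vartheta_j=-\Delta_j$. Use the gradient from Step 3 and the Hessian (C.7). The terms containing $H$ contribute at most $Cn(\|\Delta\|+|\tau|)\|\Delta\|^2\le C\delta Q$. Thus
$$\sum_{j:\beta_j=0}\vartheta_j\partial_{\beta_j}\ell=nI\sum_{j:\beta_j=0}\vartheta_jZ_j+O_\prec(\mathrm{Rem}).$$
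When $\beta_j=0$, we have $\vartheta_jZ_j=\Delta_j^2-\xi_j\Delta_j$, so the leading term is $O_\prec(Q)$. Since $c_nI=\omega J+O(\delta)$, (C.5) follows. ∎

### C.3 A law of large numbers for the posterior

Call a possibly data-dependent function $h(\beta)=\sum_jh_j(\beta_j)$ *admissible* if $|h_j|\le MQ_j$ for all $j$, where $1\le M\prec1$. The functions $Q$, $F$ and $e^\top\Delta$ are admissible. Put $\rho=\delta^{1/8}$ and $\bar\beta=\Pi_{\mathcal U}[\beta]$.

**Lemma C.3.** *For every admissible $h$,*
$$\Pi_{\mathcal U}\big[|h-\mu[h]|\big]\prec\rho^2K,\qquad \Pi_{\mathcal U}[n\Omega]\prec\rho^4K.\tag{C.9}$$
*Moreover,*
$$\mu[F]-\mathbb E\mu[F]\prec\sqrt K,\tag{C.10}$$
$$\big|\|\bar\beta-\theta_0\|^2-R\big|+\Pi_{\mathcal U}\Big[\big|\|\beta-\bar\beta\|^2-V\big|\Big]\prec\rho K/n.\tag{C.11}$$

*Proof.* By (C.4), the density of $\Pi_{\mathcal U}$ relative to $\mu\otimes dt$ is proportional to
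$$1_{\mathcal U}\exp\{-\alpha n\Omega/2+O_\prec(\mathrm{Rem})\}.$$
Take $0\le\tau\le1/n$. By Lemmas C.1 and C.2, there is a set of $\mu$-probability at least $1/2$ on which $Q\prec K$, $n\Omega\prec\delta K$ and $(\beta,t)\in\mathcal U$. So the normalizing constant is at least $\exp\{-O_\prec(\delta K)\}$. With probability tending to one,
$$\frac{d\Pi_{\mathcal U}}{d(\mu\otimes dt)}\le\exp\{\rho^4(Q+K)-\alpha n\Omega/4\}.$$

Apply $e^y\le1+y+y^2e^{|y|}$ to each factor of $\mu$. Since $2\rho^2M\le1/L$ with probability tending to one, Lemma C.1 gives
$$\log\mu\big[e^{\pm\rho^2(h-\mu[h])+\rho^4Q}\big]\le\rho^4\mu[Q]+4\rho^4M^2\sum_j\mu_j\big[Q_j^2e^{Q_j/L}\big]\prec\rho^4K.$$
Hence
$$\log\Pi_{\mathcal U}\big[\exp\{\rho^2|h-\mu[h]|+\alpha n\Omega/4\}\big]\prec\rho^4K,$$
and Jensen's inequality proves (C.9). The events used depend on $h$ only through $M$.

Next, split $\Delta=\Delta'+\Delta''$, where $\Delta'_j=\Delta_j1\{\sqrt n|\Delta_j|\le L\}$. Apply (C.9) to $\sqrt n\sum_j\pm\Delta'_j$, with the signs of $\Pi_{\mathcal U}[\Delta'_j]-\mu[\Delta'_j]$. The vector $\sqrt n(\Pi_{\mathcal U}[\Delta']-\mu[\Delta'])$ then has $\ell_1$-norm $O_\prec(\rho^2K)$, and its entries are at most $2L$ in absolute value.

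Also apply (C.9) to $n\|\Delta''\|^2$, whose $\mu$-mean is $O_\prec(K/p)$ by Lemma C.1. Together, these bounds give
$$n\|\bar\beta-\hat\beta\|^2\prec\rho^2K.$$

The functions $n\zeta^\top\Delta$ and $n\|\Delta\|^2-2n\hat\Delta^\top\Delta$ are admissible, and $n\|\hat\Delta\|^2\prec K$. Use the identities
$$\|\bar\beta-\theta_0\|^2=\|\bar\beta-\vartheta\|^2-2\Pi_{\mathcal U}[\zeta^\top\Delta]+t_0,\qquad \|\beta-\hat\beta\|^2=\|\Delta\|^2-2\hat\Delta^\top\Delta+\|\hat\Delta\|^2.$$
By (C.9) and the Cauchy–Schwarz inequality, (C.11) holds with $R$ replaced by $\|\hat\beta-\theta_0\|^2$ and $V$ replaced by $\sum_j\operatorname{Var}_{\mu_j}(\beta_j)$.

Finally, each of
$$n\|\hat\beta-\theta_0\|^2-nt_0,\qquad n\sum_j\operatorname{Var}_{\mu_j}(\beta_j),\qquad \mu[F]$$
is a sum of independent terms bounded in absolute value by $C(\sqrt L+|g_j|)\mu_j[Q_j]$. By Lemma C.1, its variance is at most $CL^4K$. Chebyshev's inequality and $\sqrt K\le\delta K$ complete the proof. ∎

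## D Proofs of Theorems 5.1 and 5.2

**Proof of Theorem 5.1.** *Step 1: the mean of $F$.* We have $d\hat\beta_j/dZ_j=\lambda\operatorname{Var}_{\mu_j}(\beta_j)$. Stein's identity therefore gives $\mathbb E\,\xi^\top\hat\beta=\alpha V$, as in the analysis of exponential weights by Leung and Barron (2006).

By (C.1), $(1-\pi_j)Z_j=Z_j-\hat\beta_j-\hat\beta_j/\lambda$. Hence
$$\mathbb E\mu\Big[\sum_{j:\beta_j=0}\vartheta_jZ_j\Big]=-\mathbb E\,\vartheta^\top\hat\Delta+O(1/n).$$
Direct expansion gives
$$\mathbb E\mu\big[\|\Delta\|^2-2\zeta^\top\Delta\big]=R+V-t_0,$$
$$\mathbb E\mu\big[\|\Delta\|^2+2\vartheta^\top\Delta\big]=\mathbb E\mu[\|\beta\|^2]-\|\theta_0\|^2+t_0=V-R+2(\alpha V-W)+t_0.$$
Substituting into the definition of $F$ yields
$$\mathbb E\mu[F]=nI_*(R-V+\Gamma-t_0)+O(1).$$

This mean is $O_\prec(K)$ by Lemma C.1. Define $t^*=t_0+(\Psi_0+\mathbb E\mu[F])/(n\tilde I)$. Then
$$t^*=R-V+\Gamma+N_n/\sqrt{nI_*}+O_\prec(\delta K/n),\qquad N_n\Rightarrow N(0,1).\tag{D.1}$$
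By (C.5), (C.9) and (C.10),
$$\Pi_{\mathcal U}\big[|D\ell+n\tilde I(t-t^*)|\big]\prec\rho^2K.\tag{D.2}$$

*Step 2: the posterior of $t$.* We differentiate along the least favourable direction, as in semiparametric Bernstein–von Mises arguments (Castillo, 2012).

Let $\varphi(\beta,t)\in[0,1]$ equal one on $\mathcal U'$ and zero outside $\mathcal U$, with Lipschitz constant at most $n^C$ on $\mathbb R^T\times[0,\infty)$. Let $q$ be the marginal density of $t$ under $\varphi\,d\Pi_{\mathcal U}$. By Lemma B.2, its mass is $1-O(e^{-n^c})$.

On each fixed support of $\beta$, the $\beta$-derivative contained in $D$ integrates to zero. So $q'$ is obtained by applying $D$ to the joint density and integrating over $\beta$. The prior contributes $O(1)$ to the logarithmic derivative, and $D\varphi$ is supported on $\mathcal U\setminus\mathcal U'$. Therefore (D.2) gives
$$\int_0^\infty\big|q'(t)+\alpha n\tilde I(t-t^*)q(t)\big|\,dt\prec\rho^2K.$$

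Put $\sigma=(\alpha n\tilde I)^{-1/2}$, $z=(t-t^*)/\sigma$ and $z_0=-t^*/\sigma$. Let $\tilde q$ be the corresponding density of $z$. For every Lipschitz $\chi$ with values in $[0,1]$, integration by parts gives
$$\Big|\int_{z_0}^\infty(\chi'-z\chi)\,\tilde q\,dz+\chi(z_0)\tilde q(z_0)\Big|\le\epsilon_n,\qquad \epsilon_n\prec\rho^2K/\sqrt n.\tag{D.3}$$
The boundary term is nonnegative. We make three choices of $\chi$.

- The choice $\chi=1\wedge z_-$ gives $\int z_-\,\tilde q\le2+\epsilon_n$.
- With $z_1=z_0\vee0$, the choice $\chi=1\wedge(z-z_1)_+$ has no boundary term. It gives $\int(z-z_1)_+\,\tilde q\le2+\epsilon_n$.
- The bounded solution of $\chi'-z\chi=1\{z\le a\}-\Phi(a)$ is Lipschitz and takes values in $[0,1]$ (Chen et al., 2011, Lemma 2.3). It gives $\int_{z\le a}\tilde q\le\Phi(a)+\epsilon_n$.

Consequently, with $t^*_+=t^*\vee0$,
$$\Pi_{\mathcal U}\big[|t-t^*_+|\big]\le C\sigma(1+\epsilon_n),\qquad \Pi_{\mathcal U}(t\le t^*+a\sigma)\le\Phi(a)+\epsilon_n+o_P(1).\tag{D.4}$$

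*Step 3: returning to $\theta$.* Under (3.3), $\Xi$ is standard Gaussian and independent of $(\beta,t)$. Lemma B.2 thus gives $\|\hat\theta-\bar\beta\|=O_P(1/p)$. By (C.3), every term of size $O_\prec(\rho K/n)$ is $o_P(V+n^{-1/2})$. So (C.11) proves (5.3).

On $\mathcal U$, the difference between $\|\theta-\hat\theta\|^2$ and $\|\beta-\hat\theta\|^2+t$ has conditional absolute mean $O(\delta/\sqrt p)$. Hence, in posterior probability,
$$\|\theta-\hat\theta\|^2=V+t+o_P(V+n^{-1/2}).$$
Now (D.1) and the first bound in (D.4) give (5.4). If $V=O(n^{-1/2})$, then $\epsilon_n=o_P(1)$, and the second bound gives (5.5). ∎

**Proof of Theorem 5.2.** It suffices to consider an arbitrary sequence in $\Theta_n$. After passing to a subsequence, either $\sqrt nV\to\infty$ or $\sqrt nV$ is bounded. The assumption on $\alpha$ and (5.2) give $\Gamma\ge cV$.

In the first case, (5.3) and (5.4) give $\hat r^2-\|\hat\theta-\theta_0\|^2\ge(c-o_P(1))V$. The coverage then tends to one.

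In the second case, (5.3) and (5.5) give
$$\sqrt{nI_*}\,\big(\hat r^2-\|\hat\theta-\theta_0\|^2\big)\ge N_n+z_\gamma/\sqrt\alpha+o_P(1).$$
The lower limit of the coverage is then at least $\Phi(z_\gamma/\sqrt\alpha)$.

The radius bound follows from (5.4) and (C.2). The bound on $S_\beta$ follows from Lemma B.2. ∎

## E Remaining proofs

**Proof of Corollary 6.1.** Here $H=0$, so $\omega=0$. Apply Theorem 5.2. ∎

**Proof of Corollary 6.2.** With $r=\|\theta_0\|$, we have $I=H=e^{r^2/2}$ and $J=e^{2r^2}$. Thus
$$\omega=\frac{e^{-3r^2/2}}{2(1+r^2)}\le\frac12,$$
and Theorem 5.2 applies for $\alpha<2/3$.

For the converse, put $m=\lfloor s_n/2\rfloor$. Let $\theta_0$ have $m$ entries equal to $L/\sqrt n$ and $m$ entries equal to $1/\sqrt n$. Then $r\to0$, $I\to1$ and $\omega\to1/2$.

By (C.1), each larger entry has $\mathbb E(1-\pi_j)\le e^{-cL^2}$. Together these entries contribute $(1+o(1))m/n$ to $R$, $(1+o(1))m/(\alpha n)$ to $V$, and $O(1/n)$ to $W$.

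Each smaller entry has $\pi_j\le p^{-2}\exp\{(\sqrt I+|g_j|)^2/2\}$. Splitting at $g_j^2=2L$ gives $n\mathbb E[\pi_j(Z_j^2+1/\lambda)]\le p^{-1+o(1)}$. Together these entries contribute $(1+o(1))m/n$ to $R$, and $O(1/n)$ to each of $V$ and $W$.

Therefore
$$V\gg n^{-1/2},\qquad R=(2\alpha+o(1))V,\qquad \Gamma=(4/3-2\alpha+o(1))V.$$
Theorem 5.1 gives $\hat r^2=(4/3+o_P(1))V$ and $\|\hat\theta-\theta_0\|^2=(2\alpha+o_P(1))V$. ∎

**Proofs of Propositions 5.3 and 6.3.** We use the second moment method, as in Ingster et al. (2010). Take $\nu$ and $m(\cdot)$ from Appendix A, and put $P_\nu=\int\mathbb P_v\,\nu(dv)$.

Suppose that $\nu$ is supported on $\Theta_n$ and $\mathrm{TV}(P_\nu,\mathbb P_0)\le1/4$. Under $\mathbb P_0$, the ball then contains both the origin and a point of norm $a\sqrt k$ with probability at least $1/4$. Hence
$$\mathbb P_0(\tilde r^2\ge ka^2/4)\ge1/4.\tag{E.1}$$
For independent $v,v'\sim\nu$,
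$$\mathbb E\cosh(Cn\,v^\top v')\le\exp\big[(2k^2/p)\{\cosh(Cna^2)-1\}\big].\tag{E.2}$$

In the logistic model, the product of two one-observation likelihood ratios has null expectation
$$1+4\,\mathbb E[m(x^\top v)\,m(x^\top v')].$$
The second term is odd in $v'$, and its absolute value is at most $C|v^\top v'|$ by Gebelein's inequality. So $1+\chi^2(P_\nu,\mathbb P_0)$ is bounded by (E.2). Take $k=\lfloor s_n\rfloor$ and $a^2=cL/n$. Since $k^2/p\le p^{-\kappa}$, the divergence tends to zero for small $c$. Now (E.1) proves Proposition 6.3.

In the linear and Poisson models, take $k=\lfloor\sqrt n\rfloor$ and $a^2=c/n$. Clipping the natural parameters to $[-1,1]$ changes $P_\nu$ by $o(1)$ in total variation. With clipped parameters $d,d'$, the corresponding expectation is
$$\mathbb E\,e^{m(d)m(d')}\le1+\mathbb E[m_o(d)m_o(d')]+Ck^2a^4,$$
where $m_o$ is the odd part of $m$. Here the even part is $O(d^2)$, and the mixed terms vanish by symmetry.

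As before, one plus the $\chi^2$-divergence is at most $e^{Cnk^2a^4}$ times (E.2). For small $c$, this gives total variation at most $1/4$. Then (E.1) gives the term $n^{-1/2}$.

Finally, let $1\le s\le s_n$, so that $\log(p/s)\ge\kappa L$. For any $\varrho>0$, the sparse Varshamov–Gilbert bound gives at least $e^{csL}$ vectors that are $s$-sparse, have norm $\varrho$, and are at least $\varrho/2$ apart. For $\varrho\le1$, their Kullback–Leibler divergences from $\mathbb P_0$ are at most $Cn\varrho^2$.

Take $\varrho^2=c'sL/n$ with $c'$ small. By Fano's inequality, at one of these vectors the centre of the ball errs by at least $\varrho/4$ with probability at least $1/2$. Coverage $3/4$ then forces $\tilde r\ge\varrho/4$ with probability at least $1/4$. Taking the larger of the two lower bounds proves Proposition 5.3. ∎
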